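# OPTIMAL ESTIMATION OF MULTIPLE CHANGE-POINTS FROM INDIRECT OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

We study estimation of an arbitrary number of change-points in the white noise convolution model with an unknown smooth background. For every configuration above a resolution threshold, the best achievable accuracy for each change-point is given by one explicit integral involving its distances to the others. A single procedure, which knows neither the number of change-points nor their spacing, attains all these rates without logarithmic loss. We also find the minimax rate for $k$ change-points that may be arbitrarily close. It has an elbow where the ill-posedness index equals $2k-3/2$, and below this value smoothness of the background is of no help.

**1. Introduction.** Consider the model

$$dY(x)=(K*f)(x)\,dx+\varepsilon\,dW(x),\qquad x\in\mathbb R, \tag{1}$$

where $W$ is a two-sided Wiener process, $K$ is a known kernel with $|\widehat K(\omega)|\asymp|\omega|^{-\beta}$ at infinity, and $f\in\mathbb L_2(\mathbb R)$ has the form

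$$f(x)=g(x)+\sum_{j=1}^k a_j\mathbf 1(x\ge\theta_j),\qquad 0\le\theta_1<\dots<\theta_k\le1 .$$

The smooth background $g$ and the jumps $a_j\neq0$ are unknown. The problem is to estimate $k$ and the change-points $\theta_j$.

The case $k=1$ is well understood. Following Neumann [12], Goldenshluger, Tsybakov and Zeevi [9] showed that for $\beta>1/2$ and a background of smoothness $m$ the minimax rate is $\varepsilon^{(2m+2)/(2m+2\beta+1)}$. This is faster than the rate $\varepsilon^{2/(2\beta+1)}$ that had been claimed to be optimal in [13]. The theory of a single change-point, including adaptation, was developed further in [8].

Much less is known for several change-points. Under direct observations there is a precise theory of their detection and localization [5, 17]. For indirect observations, [2] and [6] treat least squares estimation of a fixed function from a parametric family, with no nonparametric background. These results do not say what happens when blur makes neighbouring jumps overlap. The effect of overlap has been quantified for band-limited observations of point sources [1, 4] and for finite mixtures with smooth kernels [10, 18], again without a nonparametric background.

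We determine how overlap, ill-posedness and background act together. Put $d_{ij}=|\theta_i-\theta_j|$, let $h\asymp\varepsilon^{2/(2m+2\beta+1)}$, and define

$$I_j(e)^2=\int_{1/h}^\infty E_j(e,T)^2\,\frac{dT}{T^{2\beta+2}},\qquad E_j(e,T)=\min(1,Te)\prod_{i\ne j}\min(1,Td_{ij})^2 . \tag{2}$$

Our main result (Theorems 1 and 2) is that the optimal accuracy $r_j$ for $\theta_j$ solves

$$|a_j|\,I_j(r_j)=\varepsilon. \tag{3}$$

This holds for every $\beta>0$, for jumps of any signs, and with constants independent of $k$ and of the configuration. The essential condition is that each change-point can be told apart from its nearest neighbour at noise level $C\varepsilon\sqrt{\ln(1/\varepsilon)}$. The logarithm in this condition cannot be removed.

We then drop all separation conditions (Theorems 3 and 4). The improvement discovered in [9] persists, in a weakened form, if $k<(2\beta+3)/4$. For $k>(2\beta+3)/4$ the minimax rate is exactly $\varepsilon^{2/(2\beta+1)}$, even for an analytic background.

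Several ingredients have predecessors. Polynomials that annihilate all atoms but one, and the resulting products of distances, appear in [7, 1, 18]. Minimizing complexity under multiscale constraints follows [3, 5]. Lower bounds by finite differences are standard in super-resolution, and hiding low frequencies in the background is the device of [9].

Section 2 defines the functional classes. Section 3 constructs the probe functionals. Section 4 presents the estimators and the main results, which are discussed in Section 5 and proved in Section 6.

**2. Preliminaries.** Write $\widehat\nu(\omega)=\int e^{i\omega x}\nu(dx)$, and let $\delta_y$ be the unit mass at $y$. All measures below are real and finitely supported. The *jump measure* of $f$ is $\mu=\sum a_j\delta_{\theta_j}$. We put $\bar\varepsilon=\varepsilon\sqrt{\ln(1/\varepsilon)}$. All statements are for $\varepsilon<\varepsilon_0$, where $\varepsilon_0$ depends on the parameters of the classes but not on the configuration.

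ASSUMPTION K. $K\in\mathbb L_1(\mathbb R)$, and for some $\beta,\underline\kappa,\overline\kappa>0$,
$$\underline\kappa\le(1+\omega^2)^{\beta/2}|\widehat K(\omega)|\le\overline\kappa\qquad\forall\,\omega\in\mathbb R .$$

This assumption is in force throughout. Each class of backgrounds comes with a bandwidth $h$.

DEFINITION 1. For $m,L>0$, we write $g\in\mathcal H_m(L)$ if $|g^{(n)}(x)-g^{(n)}(y)|\le L|x-y|^{m-n}$ for all $x,y$, where $n=\lceil m\rceil-1$. For this class $h=(\varepsilon/L)^{2/(2m+2\beta+1)}$.

DEFINITION 2. For $\tau,L>0$, we write $g\in\mathcal A_\tau(L)$ if $\int|\widehat{g'}(\omega)|^2e^{2\tau|\omega|}d\omega\le L^2$. For this class $h=\tau/\ln(1/\varepsilon)$.

For $k=1$ these classes contain those of [9], up to constants. For $b>0$ define

$$J_b(t_1,\dots,t_p)^2=\int_{1/b}^\infty\prod_{i=1}^p\min(1,Tt_i)^2\,\frac{dT}{T^{2\beta+2}} .$$

This quantity is nondecreasing in each entry and does not decrease when an entry is deleted. Multiplying one entry by $\lambda\ge1$ multiplies it by at most $\lambda$. Note that $I_j(e)$ is $J_h$ evaluated at $e$ and two copies of each $d_{ij}$.

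Let $J^{(p)}(t)=J_h(t,\dots,t)$, with $p$ entries. For $t\le h$,

$$J^{(p)}(t)^2\asymp\begin{cases}t^{2p}h^{2\beta+1-2p},&p<\beta+1/2,\\ t^{2p}\,(1+\ln(h/t)),&p=\beta+1/2,\\ t^{2\beta+1},&p>\beta+1/2.\end{cases} \tag{4}$$

Let $Q$ be the smallest integer with $2Q>\beta+1/2$. Let $s_j$ be the minimum of $h$ and the distance from $\theta_j$ to its nearest neighbour. Define $\rho_j$ in the same way with the $Q$th nearest neighbour. Missing neighbours are at infinite distance.

LEMMA 1. *The following hold with constants independent of the configuration.*

1. *$I_j(e)\le Ce^{1/2}$. If $0<e\le\lambda e\le s_j$, then $I_j(\lambda e)^2\ge c\lambda I_j(e)^2$. The same holds for $J^{(p)}$, with $h$ in place of $s_j$.*
2. *For every $\lambda\ge1$, $\ I_j(e)^2\le C(\lambda)\int_{\lambda/\rho_j}^\infty E_j(e,T)^2T^{-2\beta-2}dT$.*

**3. Probe functionals.** For a test function $\varphi$ let $Y[\varphi]=\int\gamma\,dY$, where $\gamma$ solves $\int K(y-x)\gamma(y)\,dy=-\varphi'(x)$. Then $Y[\varphi]$ is Gaussian, and by Plancherel's formula

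$$\mathbb E\,Y[\varphi]=-\int\varphi'f,\qquad \operatorname{Var}Y[\varphi]\le C\varepsilon^2\int|\widehat\varphi(\omega)|^2\max(1,|\omega|)^{2\beta+2}d\omega. \tag{5}$$

Fix an integer $D\ge0$ and a function $\chi\in C^\infty$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. For the class $\mathcal H_m$ we also require $\int v^p\chi(v)\,dv=0$ for $0\le p\le D+m$. Put $\chi_p(v)=v^p\chi(v)$. The *probe* at scale $1/T$ and position $z$, and its estimator, are the vectors

$$\ell_{T,z}(\nu)=\Big(\int\chi_p(T(x-z))\,\nu(dx)\Big)_{p=0}^D,\qquad \tilde\ell_{T,z}=\big(Y[\chi_p(T(\cdot-z))]\big)_{p=0}^D .$$

For a vector function $F$ of $T$ let $|F|_*^2=\int_{1/h}^{\varepsilon^{-11}}|F(T)|^2T^{-2\beta-2}dT$. Let $\mathcal G$ be the uniform grid in $[0,1]$ of mesh $1/\lceil\varepsilon^{-10}\rceil$.

We also use a least squares contrast that suppresses low frequencies. For $\mathcal H_m$ and $0<b\le h$ put

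$$R_b(x-y)=\int_{1/b}^\infty\!\int\chi(T(x-z))\,\chi(T(y-z))\,dz\,\frac{dT}{T^{2\beta+1}} . \tag{6}$$

This kernel is supported in $[-2b,2b]$. For $\mathcal A_\tau$ we use only $b=h$ and put $\widehat R_h(\omega)=|\omega|^{-2\beta-2}\mathbf 1(|\omega|\ge1/h)$. In both cases define

$$\langle\nu,\nu'\rangle_b=\iint R_b(x-y)\,\nu(dx)\,\nu'(dy),\qquad M_b(\nu)=\|\nu\|_b^2-2Y[R_b*\nu],$$

where $\|\nu\|_b^2=\langle\nu,\nu\rangle_b$. We compare this norm with

$$H_b(\nu)^2=\int_{|\omega|\ge1/b}|\widehat\nu|^2|\omega|^{-2\beta-2}d\omega,\qquad \bar H_b(\nu)^2=\int|\widehat\nu|^2\min(b,|\omega|^{-1})^{2\beta+2}d\omega .$$

LEMMA 2. *Below, $C_N$ is a constant that may depend on $N$.*

1. *$cH_b(\nu)\le\|\nu\|_b\le C\bar H_b(\nu)$, and $\int_{1/b}^\infty|\ell_{T,z}(\nu)|^2T^{-2\beta-2}dT\le C\bar H_b(\nu)^2$.*
2. *If $\nu$ has at most $N$ atoms, then $\sup_{|\omega|\le1/b}|\widehat\nu(\omega)|\le C_Nb^{-\beta-1/2}H_b(\nu)$. Hence $\bar H_b(\nu)\le C_NH_b(\nu)$.*
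3. *$Y[R_b*\nu]=\langle\mu,\nu\rangle_b+B(\nu)+\varepsilon\xi(\nu)$, where $\xi$ is a centered Gaussian process, linear in $\nu$, with $\operatorname{Var}\xi(\nu)\le C\|\nu\|_b^2$. The term $B$ is linear and nonrandom, and $|B(\nu)|\le C_N\varepsilon\|\nu\|_b$ if $\nu$ has at most $N$ atoms.*
4. *If $g\in\mathcal H_m(L)$, then with probability at least $1-\varepsilon^8$,*
$$\max_{z\in\mathcal G}|\tilde\ell_{\cdot,z}-\ell_{\cdot,z}(\mu)|_*\le C_1\bar\varepsilon .$$

The next lemma is the source of the product in (2).

LEMMA 3 (Separation rate). *Let $S\ne\emptyset$ be the set of atoms of $\nu$ in $[z-u,z+u]$, and suppose that $\nu$ has no atom $y$ with $u<|y-z|<2u$. Below, $y$ runs over the atoms outside $S$.*

1. *If $Tu\le1/2$ and $\nu$ has at most $D+1$ atoms within distance $1/T$ of $z$, then*
$$|\ell_{T,z}(\nu)|\ge c\,|\nu(S)|\,(Tu)^{|S|-1}\prod_y\min(1,T|y-z|).$$
2. *If $u\le b/4$ and $\nu$ has at most $N$ atoms, then*
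$$H_b(\nu)\ge c_N|\nu(S)|\,J_b\big(u,\dots,u,\ (|y-z|)_y\big),$$
*where $u$ is repeated $|S|-1$ times.*

When $z$ is an atom, both parts apply to $S=\{z\}$ by taking $u$ small.

**4. Estimation procedures and main results.**

*4.1. Arbitrary number of change-points.* Let $g\in\mathcal H_m(L)$ and take $D=2Q-1$. The procedure has two stages. Ties are broken measurably.

In the first stage, let $\tilde\mu=\sum_{i=1}^{\tilde k}\tilde a_i\delta_{\tilde\theta_i}$, with $\tilde\theta_1<\dots<\tilde\theta_{\tilde k}$, have the fewest atoms among the measures $\mu'$ on $\mathcal G$ that satisfy

$$\max_{z\in\mathcal G}|\tilde\ell_{\cdot,z}-\ell_{\cdot,z}(\mu')|_*\le2C_1\bar\varepsilon. \tag{7}$$

Put $\tilde\mu=0$ if there is no such measure. Compute $\tilde s_i$ and $\tilde\rho_i$ from $\tilde\mu$.

In the second stage each change-point is refined locally. Let $b_j$ be the largest integer power of $8$ such that $8b_j<\tilde\rho_j$ and no $i$ has $b_j<|\tilde\theta_i-\tilde\theta_j|\le8b_j$. Fewer than $Q$ other points are closer to $\tilde\theta_j$ than $\tilde\rho_j$. Therefore $b_j\ge8^{-Q-1}\tilde\rho_j$, and the set $G_j=\{i:|\tilde\theta_i-\tilde\theta_j|\le b_j\}$ has at most $Q$ elements. Minimize $M_{b_j}$ over the measures $\sum_{i\in G_j}a_i'\delta_{\theta_i'}$ on $\mathcal G$ with

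$$|\theta_i'-\tilde\theta_i|\le\min(\tilde s_i,b_j)/8,\qquad|a_i'-\tilde a_i|\le|\tilde a_i|/2. \tag{8}$$

Let $\hat\theta_j$ be the minimizing value of $\theta_j'$. Put $\hat\theta_j=0$ for $j>\tilde k$.

THEOREM 1. *Let $g\in\mathcal H_m(L)$ and $\max_j|a_j|\le A$, with $k$ arbitrary. There are constants $C_*,C,c$, depending only on $\beta,m,\underline\kappa,\overline\kappa$ and $\chi$, with the following properties.*

1. Number: *If $|a_j|I_j(h)\ge C_*\bar\varepsilon$ for all $j$, then $\mathbb P_f(\tilde k=k)\ge1-\varepsilon^8$.*
2. Locations: *Suppose that*
$$|a_j|I_j(s_j)\ge C_*\bar\varepsilon\quad\text{for all }j, \tag{9}$$
*and let $r_j$ solve (3). Then for every $j$ and $t\ge1$,*
$$\mathbb P_f(|\hat\theta_j-\theta_j|>tr_j)\le Ce^{-ct}+\varepsilon^8,\qquad\{\mathbb E_f|\hat\theta_j-\theta_j|^2\}^{1/2}\le Cr_j .$$

THEOREM 2. *All signals in this statement have backgrounds in $\mathcal H_m(L)$.*

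1. Locations: *Let $\mu$ be any measure on $[h,1-h]$ with $|a_i|I_i(s_i)\ge\varepsilon$ for all $i$, and fix $j$. There are signals with jump measures $\mu$ and $\mu'=\sum_{i=1}^ka_i'\delta_{\theta_i'}$, where*
$$|\theta_i'-\theta_i|\le s_i/4,\qquad|a_i'-a_i|\le|a_i|/2\qquad\forall\,i,$$
*such that every estimator of the $j$th change-point has root mean squared error at least $cr_j$ at one of them. Here $c$ depends only on $\beta,m,\overline\kappa$.*
2. Threshold: *There is a family of signals with bounded jumps, satisfying (9) with a small positive constant in place of $C_*$, on which every estimator has $\sup_f\mathbb P_f(|\hat\theta_1-\theta_1|>s_1)\ge1/2$.*
3. Number: *Let $k\ge2$, $\Delta\le h$ and $aJ^{(2k-2)}(\Delta)\le c_k\varepsilon$, with $c_k>0$ small. There are two signals, with $k$ and $k-1$ jumps, each having jumps of size at least $a$ and spacing at least $\Delta$, such that every test between them has an error probability of at least $1/4$.*

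Thus $r_j$ is optimal at each configuration covered by Theorem 1, even if $k$ and the approximate geometry are revealed to the statistician. For $k$ jumps with spacing at least $\Delta$ we have $I_j(h)\ge J^{(2k-2)}(\Delta)$. Hence the two theorems also identify the resolution limit for counting change-points, up to replacing $\varepsilon$ by $\bar\varepsilon$.

*4.2. Change-points without separation.* Two opposite jumps can cancel and become invisible, so some restriction is needed. Let $\mathcal M_k(a,A)$ consist of the nonzero measures on $[0,1]$ with at most $k$ atoms and total variation at most $A$, such that $|\mu(V)|\ge a$ for every interval $V$ containing an atom. Equivalently, the levels of the step function are pairwise at least $a$ apart. This includes monotone staircases with steps of size at least $a$, and places no condition on spacing.

Let $\mathcal F$ be the class of signals with $\mu\in\mathcal M_k(a,A)$ and background in one of the two classes of Section 2. Let $\Theta$ be the set of change-points and $d_H$ the Hausdorff distance. Let $\hat\Theta$ be the support of a minimizer of $M_h$ over the members of $\mathcal M_k(a,A)$ supported on $\mathcal G$. Define $r_*$ by $J^{(2k-1)}(r_*)=\varepsilon$. Constants may now depend on $k,a,A$ and the background class.

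THEOREM 3. $\ \sup_{f\in\mathcal F}\{\mathbb E_f\,d_H(\hat\Theta,\Theta)^2\}^{1/2}\le Cr_*$.

THEOREM 4. *If $A\ge4^{k-1}a$, then every estimator $\tilde\Theta$ satisfies $\sup_{f\in\mathcal F}\{\mathbb E_f\,d_H(\tilde\Theta,\Theta)^2\}^{1/2}\ge cr_*$.*

By (4), with $p=2k-1$, the minimax rate $r_*$ has the following order.

| | $\mathcal H_m$ | $\mathcal A_\tau$ |
|---|---|---|
| $\beta>2k-3/2$ | $\varepsilon^{\frac{2(m+p)}{p(2m+2\beta+1)}}$ | $\varepsilon^{1/p}(\ln\frac1\varepsilon)^{\frac{2\beta+1}{2p}-1}$ |
| $\beta=2k-3/2$ | $(\varepsilon^2/\ln\frac1\varepsilon)^{1/(2\beta+1)}$ | $(\varepsilon^2/\ln\frac1\varepsilon)^{1/(2\beta+1)}$ |
| $\beta<2k-3/2$ | $\varepsilon^{2/(2\beta+1)}$ | $\varepsilon^{2/(2\beta+1)}$ |

**5. Discussion.** 1. For an isolated jump and $\beta>1/2$, equation (3) gives $r_j\asymp(L/|a_j|)h^{m+1}$, the rate of [9]. For two jumps at distance $\Delta<h$ that satisfy (9), it gives

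$$r_j\asymp\begin{cases}(\varepsilon/|a_j|)^{2/(2\beta+1)},&\beta<1/2,\\(\varepsilon/|a_j|)\,\Delta^{1/2-\beta},&1/2<\beta<5/2,\\(\varepsilon/|a_j|)\,\Delta^{-2}h^{5/2-\beta},&\beta>5/2.\end{cases}$$

In the first regime the neighbour is irrelevant. In the second it replaces the background as the limiting factor. In the third both matter. By Lemma 1(2), only the $Q$ nearest neighbours ever affect the order of $r_j$.

2. For $k=1$ the table agrees with the lower bounds of [9]; we claim no novelty in that case (see also [8]). For $\beta<5/2$, which covers jumps in a first or second derivative, two change-points already restore the rate $\varepsilon^{2/(2\beta+1)}$ of [13]. For large $\beta$ and an analytic background, the calibration $\varepsilon=n^{-1/2}$ gives the mixture rate $n^{-1/(4k-2)}$ of [10], up to a logarithm. A related threshold in the number of knots occurs in spline regression [14].

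3. The estimators use $h$, and hence the smoothness of $g$. We do not address adaptation to $m$, exact constants or fast computation. As in [9], for $m>1$ the derivatives of the background are continuous across the change-points.

**6. Proofs and auxiliary results.** The constants $C,c$ may change from line to line.

PROOF OF LEMMA 1. The inequality $\min(1,x)^2\le x$ gives $I_j(e)^2\le eh^{2\beta}/(2\beta)$. For the growth bound, split the integrals at $T_0=1/(\lambda e)$. Below $T_0$, replacing $e$ by $\lambda e$ multiplies the integrand by at least $\lambda^2$. Above $T_0$ all neighbour factors equal $1$. This part is at most $e(\lambda e)^{2\beta}/(2\beta)$ for $e$, and equals $(\lambda e)^{2\beta+1}/(2\beta+1)$ for $\lambda e$. The argument for $J^{(p)}$ is the same.

For part 2, if $\rho_j<h$, then $E_j(e,T)\le(T\rho_j)^{2Q}E_j(e,1/\rho_j)$ for $T\le1/\rho_j$. Since $4Q>2\beta+1$ and $E_j$ is nondecreasing in $T$, in all cases

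$$\int_{1/h}^{\lambda/\rho_j}\frac{E_j^2\,dT}{T^{2\beta+2}}\le C\,E_j(e,\lambda/\rho_j)^2\rho_j^{2\beta+1}\le C\int_{\lambda/\rho_j}^{2\lambda/\rho_j}\frac{E_j^2\,dT}{T^{2\beta+2}}.\qquad\square$$

PROOF OF LEMMA 2. 1. For the kernel (6),
$$\widehat R_b(\omega)=|\omega|^{-2\beta-2}\int_0^{b|\omega|}v^{2\beta+1}|\widehat\chi(v)|^2dv .$$
So for both kernels

$$c|\omega|^{-2\beta-2}\mathbf 1(b|\omega|\ge1)\le\widehat R_b(\omega)\le C\min(b,|\omega|^{-1})^{2\beta+2}, \tag{10}$$

which proves the first claim.

Next let $\varphi=\sum_p\int_{1/b}^\infty\alpha_p(T)\chi_p(T(\cdot-z))T^{-2\beta-2}dT$, and put $\Phi(v)=(1+|v|)^{-2\beta-4}$. We have $|\widehat\chi_p|\le C\Phi$ and
$$\int_{1/b}^\infty T^{-2\beta-3}\Phi(\omega/T)\,dT\le C\min(b,|\omega|^{-1})^{2\beta+2}.$$
The Cauchy–Schwarz inequality gives
$$|\widehat\varphi(\omega)|^2\le C\min(b,|\omega|^{-1})^{2\beta+2}\int|\alpha(T)|^2T^{-2\beta-3}\Phi(\omega/T)\,dT .$$
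Therefore

$$\int|\widehat\varphi|^2\max(b^{-1},|\omega|)^{2\beta+2}d\omega\le C\int|\alpha(T)|^2T^{-2\beta-2}dT. \tag{11}$$

The second claim follows by duality.

2. We use the Turán–Nazarov inequality [11]: if $\nu$ has $N$ atoms and $U$ is a measurable subset of an interval $V$, then
$$\sup_V|\widehat\nu|\le(C|V|/|U|)^{N-1}\sup_U|\widehat\nu| .$$
Take $V=[-1/b,2/b]$, and let $U$ be the part of $[1/b,2/b]$ on which $|\widehat\nu|^2$ is at most twice its average over $[1/b,2/b]$. Then $|U|\ge1/(2b)$, and the claim follows.

3. The decomposition and the variance bound follow from (5) and (10). For $\mathcal A_\tau$,
$$|B(\nu)|\le C\|\nu\|_h\Big(\int\widehat R_h|\widehat{g'}|^2\Big)^{1/2}\le CLe^{-\tau/h}\|\nu\|_h=CL\varepsilon\|\nu\|_h .$$
For $\mathcal H_m$, Taylor's formula and the vanishing moments give

$$\Big|\int g(x)\,\partial_x\chi_p(T(x-z))\,dx\Big|\le CLT^{-m}. \tag{12}$$

The function $z\mapsto\int\chi(T(y-z))\nu(dy)$ vanishes outside a set of measure $2N/T$. Applying the Cauchy–Schwarz inequality on this set in (6), we get
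$$B(\nu)^2\le CNL^2\|\nu\|_b^2\int_{1/b}^\infty T^{-2m-2\beta-2}dT\le CN\varepsilon^2\|\nu\|_b^2 .$$

4. By (12), the mean of $\tilde\ell_{\cdot,z}-\ell_{\cdot,z}(\mu)$ has $|\cdot|_*$-norm at most $C\varepsilon$. By (5), each coordinate has variance at most $C\varepsilon^2T^{2\beta+1}$. So the centered part has expected squared norm at most $C\bar\varepsilon^2$. By (5) and (11), its inner product with any unit vector has variance at most $C\varepsilon^2$. Gaussian concentration ([16], Appendix A.2) and a union bound over $\mathcal G$ finish the proof. $\square$

PROOF OF LEMMA 3. Take $z=0$. Let $P_0(x)=\prod(1-x/y)$, the product being over the atoms $y\notin S$ with $|y|\le1/T$. The function $1/P_0$ is holomorphic and bounded by $4^D$ on the disc $|x|\le3u/2$. Let $P_1$ be the polynomial of degree less than $|S|$ that interpolates $1/P_0$ on $S$. By Newton's formula and Cauchy's estimates, its coefficients in the variable $x/u$ are bounded by a constant.

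The polynomial $P=P_0P_1$ has degree at most $D$. It equals $1$ on $S$ and vanishes at the other atoms in $[-1/T,1/T]$. Hence $\nu(S)=\int P(x)\chi(Tx)\,\nu(dx)$. In the variable $Tx$ the coefficients of $P$ are at most
$$C(Tu)^{1-|S|}\prod_y\min(1,T|y|)^{-1}.$$
This proves part 1.

For part 2 take $D=N-1$, square, and integrate against $T^{-2\beta-2}$ over $[1/b,1/(2u)]$. All entries of $J_b$ are at least $u$, so the omitted tail is at most a constant times the integral over $[1/(4u),1/(2u)]$. Now apply parts 1 and 2 of Lemma 2. $\square$

The next lemma is what removes logarithmic factors from the rates.

LEMMA 4. *Fix $b$, points $x_1,\dots,x_N$ and positive numbers $A_1,\dots,A_N$. Let $\mathcal V$ be a nonrandom set of measures $\nu=\sum_{i=1}^N\nu_i$, where $\nu_i$ has total variation at most $A_i$ and is supported within distance $C_0(\|\nu\|_b/A_i)^{2/(2\beta+1)}$ of $x_i$. Then*
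$$\mathbb P\big(\exists\,\nu\in\mathcal V:\ \|\nu\|_b\ge t\varepsilon,\ \ \|\nu\|_b^2\le C_0\varepsilon\|\nu\|_b+2\varepsilon\xi(\nu)\big)\le Ce^{-ct^2},$$
*with constants independent of $b$, $x_i$ and $A_i$.*

PROOF. Fix $v>0$ and consider the $\nu\in\mathcal V$ with $\|\nu\|_b\le v$. Put $q=\lfloor\beta+1/2\rfloor+1$ and $u=u_i=C_0(v/A_i)^{2/(2\beta+1)}$. Choose $q$ equispaced nodes $z_p$ in $[x_i-u,x_i+u]$, with Lagrange polynomials $L_p$. For $y$ in this interval put
$$\pi_y=\delta_y-\sum_pL_p(y)\delta_{z_p}.$$
This measure annihilates polynomials of degree less than $q$. Hence $|\widehat\pi_y(\omega)|\le C\min(1,u|\omega|)^q$, and

$$|\widehat\pi_y(\omega)-\widehat\pi_{y'}(\omega)|\le\begin{cases}Cu^{-1}|y-y'|\,(u|\omega|)^q,&u|\omega|\le1,\\C\min(1,|\omega||y-y'|),&u|\omega|>1.\end{cases}$$

Since $q>\beta+1/2$, (10) gives $\|\pi_y\|_b\le Cu^{\beta+1/2}$ and $\|\pi_y-\pi_{y'}\|_b^2\le Cu^{2\beta}|y-y'|$. By Dudley's entropy bound ([16], Section 2.2),
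$$\mathbb E\sup_y|\xi(\pi_y)|\le Cu_i^{\beta+1/2}\le Cv/A_i .$$

Write $\nu=\nu'+\nu''$ with $\nu''=\sum_i\int\pi_y\,\nu_i(dy)$. Then $\|\nu''\|_b\le Cv$ and $\mathbb E\sup|\xi(\nu'')|\le Cv$. The measure $\nu'$ has norm at most $Cv$ and lies in a fixed space of dimension at most $Nq$. Consequently $\mathbb E\sup\xi(\nu)\le Cv$.

Suppose that $t\varepsilon\le\|\nu\|_b\le2t\varepsilon$ with $t\ge2C_0$. The second inequality in the statement then forces $\xi(\nu)\ge t^2\varepsilon/4$. For large $t$, Gaussian concentration with $v=2t\varepsilon$ bounds the probability of this by $e^{-ct^2}$. Sum over the shells $2^nt$, $n\ge0$. $\square$

PROOF OF THEOREM 1. *Reduction to the grid.* The argument of Lemma 1(1) gives $I_j(h)\le Cd_{ij}^{1/2}$ for each $i\ne j$. Hence either hypothesis implies $d_{ij}\ge c\varepsilon^2/A^2$, so $k=O(\varepsilon^{-2})$. Under (9) we also have $c\varepsilon^2/A^2\le r_j\le s_j$.

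Let $\mu^\circ$ be obtained by rounding the atoms of $\mu$ to $\mathcal G$. Since $\bar H_b(\delta_y-\delta_{y'})^2\le C|y-y'|$, we have $\bar H_b(\mu-\mu^\circ)=O(\varepsilon^3)$. By Lemma 2, on the event $\Omega$ of Lemma 2(4) the measure $\mu^\circ$ satisfies (7). The term $\langle\mu-\mu^\circ,\nu\rangle_b$ can be absorbed in $B(\nu)$. Rounding changes $s_j$, $\rho_j$ and $I_j$ by factors $1+o(1)$, and $\theta_j$ by $o(r_j)$. We therefore write $\mu$ for $\mu^\circ$ from now on.

*First stage.* On $\Omega$ we have $\tilde k\le k$, and $\nu=\tilde\mu-\mu$ satisfies $|\ell_{\cdot,z}(\nu)|_*\le4C_1\bar\varepsilon$ for all $z\in\mathcal G$.

Match estimated points with true points greedily: at each step take the closest pair among the points not yet matched. Relabel so that $\tilde\theta_i$ is matched with $\theta_i$. Put $e_j=|\tilde\theta_j-\theta_j|$ if $\theta_j$ is matched, and $e_j=h$ otherwise. Call $j$ *clear* if

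$$|\tilde\theta_i-\theta_j|\ge d_{ij}/2\quad\text{for all matched }i\ne j. \tag{13}$$

If $i$ was matched while $\theta_j$ was still available, then $|\tilde\theta_i-\theta_i|\le|\tilde\theta_i-\theta_j|$. So (13) holds for this $i$ by the triangle inequality.

Let $j$ be clear and $e_j>0$. Then $\nu(\{\theta_j\})=-a_j$. For $T\ge3/\rho_j$, at most $2Q$ atoms of $\nu$ lie within distance $1/T$ of $\theta_j$. Lemma 3(1) gives
$$|\ell_{T,\theta_j}(\nu)|\ge c|a_j|E_j(e_j,T).$$
Here $c$ does not depend on $k$, because at most $2Q$ of the factors involved differ from $1$. All nonzero distances are at least the mesh of $\mathcal G$, so truncation at $T=\varepsilon^{-11}$ costs only a constant factor. Lemma 1(2) yields

$$|a_j|I_j(e_j)\le C\bar\varepsilon. \tag{14}$$

An unmatched $j$ is clear, so (14) contradicts the hypothesis of part 1 if $C_*$ is large. This proves part 1.

Assume now (9), so that $\tilde k=k$ on $\Omega$. Fix a small $\eta\le1/12$, depending only on $Q$. We claim that for large $C_*$,

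$$e_j\le\eta s_j,\qquad|\tilde a_j-a_j|\le\eta|a_j|\qquad\forall\,j. \tag{15}$$

Take the indices in the reverse order of matching. Pairs matched before $j$ satisfy (13), as shown above. Pairs matched after $j$ satisfy it because $e_i\le\eta s_i\le\eta d_{ij}$ by induction. So $j$ is clear. By (14) and (9), $I_j(e_j)<\eta I_j(s_j)\le I_j(\eta s_j)$, which gives the first bound. In particular the matching preserves order.

For the second bound apply Lemma 3(1) with $z=\theta_j$, $u=s_j/12$ and $3/\rho_j\le T\le6/s_j$. It gives $|\ell_{T,\theta_j}(\nu)|\ge c|\tilde a_j-a_j|E_j(s_j,T)$. Since $E_j(s_j,T)=1$ for $T\ge1/s_j$, the range $T>6/s_j$ again costs only a constant factor. Hence $|\tilde a_j-a_j|I_j(s_j)\le C\bar\varepsilon$, and (9) proves (15).

*Second stage.* Fix $j$. By (15), estimated and true distances agree up to factors $1\pm2\eta$. Hence on $\Omega$ the pair $(b_j,G_j)$ belongs to a nonrandom list of bounded length, whose members $(b,G)$ satisfy $b\asymp\rho_j$ and $|G|\le Q$. Moreover $s_i\le Cb_j$ for $i\in G_j$. For small $\eta$ this has three consequences on $\Omega$, where $(b,G)=(b_j,G_j)$:

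- The measure $\mu_G=\sum_{i\in G}a_i\delta_{\theta_i}$ satisfies (8).
- The other true atoms are farther than $2b$ from every measure satisfying (8), and so are orthogonal to it.
- Every measure satisfying (8) also satisfies

$$e_i':=|\theta_i'-\theta_i|\le\min(s_i,b)/4,\qquad|a_i'|\le2|a_i|\qquad(i\in G). \tag{16}$$

Let $\hat\nu$ be the minimizer minus $\mu_G$. Comparing the values of $M_b$ and using Lemma 2(3), we obtain

$$\|\hat\nu\|_b^2\le C\varepsilon\|\hat\nu\|_b+2\varepsilon\xi(\hat\nu). \tag{17}$$

For each $(b,G)$ in the list, let $\mathcal V$ be the nonrandom set of differences $\mu'-\mu_G$ with $\mu'$ satisfying (16). For $\nu\in\mathcal V$, Lemma 3(2) at the atom $\theta_i$ gives
$$\|\nu\|_b\ge c|a_i|\,J_b\big(e_i',\ (d_{il},d_{il})_{l\in G\setminus\{i\}}\big)\ge c|a_i|(e_i')^{\beta+1/2}.$$
So Lemma 4 applies with $x_i=\theta_i$ and $A_i=3|a_i|$. A union bound over the list gives $\mathbb P(\Omega\cap\{\|\hat\nu\|_{b_j}\ge t\varepsilon\})\le Ce^{-ct^2}$.

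For $i=j$, the same lower bound and Lemma 1(2) give $|a_j|I_j(e_j')\le C\|\nu\|_b$. By (3) and Lemma 1(1),
$$|\hat\theta_j-\theta_j|\le Cr_j\big(1+\|\hat\nu\|_{b_j}^2/\varepsilon^2\big)\quad\text{on }\Omega .$$
This proves the tail bound. The risk bound follows because $\mathbb P(\Omega^c)\le\varepsilon^8\le r_j^2$. $\square$

PROOF OF THEOREM 3. Rounding to $\mathcal G$ preserves $\mathcal M_k(a,A)$, so as above we may take $\mu$ on the grid. Let $\mu'\in\mathcal M_k(a,A)$, put $\nu=\mu'-\mu$, and let $d>0$ be the Hausdorff distance between the supports. One of the two measures has an atom $z$ at distance $d$ from the support of the other.

Among the $k$ values $u=2^{-i-1}\min(d,h)$, $1\le i\le k$, there is one for which $\nu$ has no atom $y$ with $u<|y-z|<2u$. The atoms in $[z-u,z+u]$ all belong to the same measure, so their total mass is at least $a$ in absolute value. Lemma 3(2) gives

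$$\|\nu\|_h\ge cJ^{(2k-1)}(\min(d,h))\ge c\min(d,h)^{\beta+1/2}. \tag{18}$$

For the minimizer, $\nu$ satisfies (17) with $b=h$. Since $\|\delta_y\|_h\le Ch^{\beta+1/2}$, with probability at least $1-\varepsilon^8$ we have
$$\max_{y\in\mathcal G}|\xi(\delta_y)|\le Ch^{\beta+1/2}\sqrt{\ln(1/\varepsilon)}.$$
On this event $\|\nu\|_h^2\le C\varepsilon^2+C\bar\varepsilon h^{\beta+1/2}=o(h^{2\beta+1})$, because $\bar\varepsilon=o(h^{\beta+1/2})$ for both classes. By (18), $d<h$.

Again by (18), the set of differences $\mu'-\mu$ with $d<h$ satisfies the hypothesis of Lemma 4, with the true change-points as $x_i$ and $A_i=2A$. Finally, (18) and Lemma 1(1) give $d\le Cr_*(1+\|\nu\|_h^2/\varepsilon^2)$. The theorem follows, since $r_*\ge c\varepsilon^2$. $\square$

LEMMA 5. *Suppose that $\nu=\mu'-\mu$ has at most $N$ atoms and $H_h(\nu)\le c_N\varepsilon$, with $c_N$ small. For either class of backgrounds there are signals with jump measures $\mu$ and $\mu'$ whose laws have Kullback–Leibler divergence at most $1/8$.*

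PROOF. Let $g_0$ be $-\mu(\mathbb R)$ times the primitive of a widely dilated band-limited Schwartz function of integral $1$, with $g_0(-\infty)=0$. Then $g_0$ lies in the class of radius $L/2$, and the signal $f_0$ with background $g_0$ and jump measure $\mu$ lies in $\mathbb L_2$.

Define $w\in\mathbb L_2$ by $\widehat w(\omega)=\widehat\nu(\omega)\mathbf 1(|\omega|>1/(2h))/(-i\omega)$. Then $f_0+w$ has jump measure $\mu'$ and background $g_0-V$, where $\widehat{V'}=\widehat\nu\,\mathbf 1(|\omega|\le1/(2h))$. By Lemma 2(2), $|\widehat{V'}|\le C_Nh^{-\beta-1/2}H_h(\nu)$.

For $\mathcal H_m$, the Hölder constant of $V$ is at most
$$C\int|\widehat{V'}||\omega|^{m-1}d\omega\le C_Nh^{-m-\beta-1/2}H_h(\nu)\le L/2 .$$
For $\mathcal A_\tau$,
$$\int|\widehat{V'}|^2e^{2\tau|\omega|}d\omega\le Ch^{-2\beta-2}\varepsilon^2e^{\tau/h}=Ch^{-2\beta-2}\varepsilon\to0 .$$
The divergence equals $\|K*w\|_2^2/(2\varepsilon^2)\le C\bar H_h(\nu)^2/\varepsilon^2$, which is at most $1/8$ by Lemma 2(2). $\square$

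By the two-point method ([15], Chapter 2), every test between these two signals has an error probability of at least $1/4$. Hence the risk of any estimator is at least a constant times the distance between their parameters.

PROOF OF THEOREM 2. 1. *Choice of nodes.* Put $e=c_0r_j$ with $c_0$ small, $x_0=\theta_j$ and $x_1=\theta_j+e$. List the other change-points within distance $h$ of $\theta_j$ in order of increasing distance. For each of them append two nodes: first $\theta_i$, then a free point $\theta_i'$ with $|\theta_i'-\theta_i|\le s_i/4$. Stop at $x_q$, when the list is exhausted or $q=\lfloor\beta+1/2\rfloor+1$. The last $\theta_i$ may be left unpaired.

Put $t_1=e$, and $t_p=d_{ij}$ if $x_p$ belongs to $\theta_i$. Then $t_1\le\dots\le t_q\le h$. For $p\ge2$ we have $|x_p-x_0|\asymp|x_p-x_1|\asymp t_p$. For distinct nodes define measures $\sigma_p$ through divided differences:
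$$\int\varphi\,d\sigma_p=\varphi[x_0,\dots,x_p]\prod_{l=1}^p(x_0-x_l).$$
Each $\sigma_p$ has mass $1$ at $x_0$.

*Size of $\sigma_q$.* We show that

$$H_h(\sigma_q)\le CJ_h(t_1,\dots,t_q)\le CI_j(e). \tag{19}$$

Let $\varphi(x)=e^{i\omega x}$, $T=|\omega|$ and $E(T)=\prod_{p\le q}\min(1,Tt_p)$. Let $n$ be the number of $p$ with $Tt_p\le1$. The recursion for divided differences gives
$$\widehat\sigma_q(\omega)=\widehat\sigma_n(\omega)-\sum_{p=n+1}^q\varphi[x_1,\dots,x_p]\prod_{l=1}^{p-1}(x_0-x_l).$$
A divided difference of $\varphi$ of order $l$ is at most $T^l$ in modulus. So the first term, and the term $p=1$ if it is present, are at most $CE(T)$.

A term with $p\ge2$ occurs only for $T>1/t_p$. One more use of the recursion bounds it by $Ct_1\cdots t_{p-1}T^{p-2}/t_p$. Since $p-2<\beta+1/2$, its contribution to $H_h^2$ is at most
$$C(t_1\cdots t_{p-1})^2\,t_p^{2\beta+3-2p}\le C\int_{1/t_p}^{2/t_p}E(T)^2T^{-2\beta-2}dT .$$
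This proves the first inequality in (19).

If the list was exhausted, then $J_h(t_1,\dots,t_q)=I_j(e)$. Otherwise $q>\beta+1/2$. In that case the part of $J_h^2$ from $T<1/t_q$ is at most a constant times the part from $[1/t_q,2/t_q]$, and for $T\ge1/t_q$ we have $E(T)=E_j(e,T)$. This proves (19).

Put $\nu=-a_j\sigma_q$. By (19), (3) and Lemma 1(1),

$$H_h(\nu)\le C\sqrt{c_0}\,\varepsilon. \tag{20}$$

*Choice of the free points.* For $\mu+\nu$ to have only $k$ atoms, $\nu$ must have mass $-a_i$ at each paired $\theta_i$. This mass has the form $\Psi_i/(\theta_i'-\theta_i)$. Here $\Psi_i$ is a continuous nonvanishing function of the free points on the box $\prod_l[\theta_l-s_l/4,\theta_l+s_l/4]$, and $|\Psi_i|$ varies over the box by at most a constant factor.

At the corner $\theta_l'=\theta_l+s_l/4$, Lemma 3(2) at the atom $\theta_i$ and (20) give
$$(|\Psi_i|/s_i)\,I_i(s_i)\le C\sqrt{c_0}\,\varepsilon\le C\sqrt{c_0}\,|a_i|I_i(s_i).$$
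For small $c_0$, therefore, $|\Psi_i/a_i|\le s_i/4$ on the whole box. By Brouwer's theorem the map $(\theta_i')\mapsto(\theta_i-\Psi_i/a_i)$ has a fixed point. There the nodes are distinct and $\nu$ has the required masses.

Let $\mu'=\mu+\nu$. For each $\theta_i$ among the nodes, Lemma 3(2) with $z=\theta_i$ and $u=s_i/4$ gives $|a_i'-a_i|I_i(s_i)\le C\sqrt{c_0}\,\varepsilon$. Hence $|a_i'-a_i|\le|a_i|/2$. So $\mu'$ has the stated form, and $\theta_j'-\theta_j=c_0r_j$. Lemma 5 and (20) complete the proof. The number of nodes is bounded in terms of $\beta$, so no constant depends on $k$.

2. Define
$$\nu_{p,x}=\sum_{i=0}^p(-1)^i\binom pi\delta_{x+i\Delta},\qquad\text{so that}\qquad|\widehat\nu_{p,x}(\omega)|\le2^p\min(1,\Delta|\omega|)^p. \tag{21}$$
Take $p=\lfloor\beta+1/2\rfloor+1$ and $\Delta^{\beta+1/2}=c_0\bar\varepsilon$. For $x\in3\Delta\mathbb Z\cap[0,1/2]$, let $f_x$ be the compactly supported step function with jump measure $\nu_{p,x}$. Then $s_j=\Delta$ and $|a_j|I_j(s_j)\ge cc_0\bar\varepsilon$ for all $j$.

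The divergence between the laws of $f_x$ and of the zero signal is at most $C\Delta^{2\beta+1}/\varepsilon^2=Cc_0^2\ln(1/\varepsilon)$. The logarithm of the number of signals is at least $c\ln(1/\varepsilon)$. For small $c_0$, Fano's lemma ([15], Chapter 2) shows that $x$ cannot be identified with probability above $1/2$ uniformly. An estimate of $\theta_1=x$ with error at most $\Delta$ would identify it.

3. Let $\mu$ and $\mu'$ be the positive and negative parts of $a\nu_{2k-2,0}$. They have $k$ and $k-1$ atoms. By (21), $H_h(\mu'-\mu)\le CaJ^{(2k-2)}(\Delta)$. Apply Lemma 5. $\square$

PROOF OF THEOREM 4. Take $\Delta=c_0r_*$ in (21), and let $\mu,\mu'$ be the positive and negative parts of $a\nu_{2k-1,0}$. Each has $k$ atoms of mass at least $a$ and total mass $4^{k-1}a$, so both lie in $\mathcal M_k(a,A)$. Their supports are at Hausdorff distance $\Delta$. By (21) and Lemma 1(1),
$$H_h(\mu'-\mu)\le CJ^{(2k-1)}(\Delta)\le C\sqrt{c_0}\,\varepsilon .$$
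Apply Lemma 5 with $c_0$ small. $\square$
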